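\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\tr{{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An Exact Euler Characteristic Series for the Excursion Probability of Smooth Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\{X(t):t\in T\}$ be a smooth Gaussian random field, not necessarily centered or of constant variance, on an $N$-dimensional rectangle or compact manifold. The expected Euler characteristic of the excursion set is the standard approximation to $\P\{\sup_{t\in T}X(t)\ge u\}$ for large $u$. We show that it is the first term of a series whose sum is exactly this probability, at every level and in every dimension. The $k$th term is a $k$-point Kac--Rice integral of signed Hessian determinants, whose integrand can be evaluated by the Wick formula. Under a Gevrey smoothness condition and a quantitative non-degeneracy condition, the error after $n$ terms is $O(e^{-n^\gamma})$ for some $\gamma>1$, uniformly in $u$. A similar series gives the joint law of the maximum and its location. When $X-\E X$ is stationary with non-singular spectrum, the result covers all analytic fields and, more generally, all fields of Gevrey order less than $1+1/N$; this threshold is optimal. If in addition the spectral density is bounded below near the origin, the excursion probability is an entire function of $u$.
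\end{abstract}

\section{Introduction}

Let $X=\{X(t):t\in T\}$ be a smooth Gaussian random field on a compact $N$-dimensional set, and write $A_u(X,T)=\{t\in T:X(t)\ge u\}$. A basic problem in the theory of such fields, and in its statistical applications, is to find the excursion probability $\P\{\sup_{t\in T}X(t)\ge u\}$. Closed formulae exist in very few cases, and the general theory consists of bounds and asymptotics [see Piterbarg (1996), Adler and Taylor (2007) and Aza\"is and Wschebor (2009)]. Its best known statement is
\begin{equation}\label{Eq:heuristic}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\chi(A_u(X,T))\}\big(1+o(e^{-\alpha u^2})\big),\qquad u\to\infty,
\end{equation}
where $\chi$ is the Euler characteristic and $\alpha>0$. Taylor et al.\ (2005) proved \eqref{Eq:heuristic} for centered fields of unit variance [see also Aza\"is and Delmas (2002)], and Cheng (2016) extended it to non-centered fields.

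Formula \eqref{Eq:heuristic} gives no information at a fixed level, and it does not identify its own error. Non-asymptotic bounds are available for particular models [for a recent example see Aza\"is et al.\ (2026)], and there are two kinds of general exact results. Aza\"is and Wschebor (2005, 2008) found a formula for the density of the maximum in any dimension, but it is implicit, since the maximum appears on both sides. For $N=1$ there is the Rice series in the factorial moments of the number of upcrossings [see Lindgren (2019) for its history]. Aza\"is and Wschebor (2002) proved its convergence for stationary processes with analytic covariance, on intervals that are short compared with the radius of analyticity. We know of no convergent expansion for $N\ge2$. The natural analogue would count local maxima, and it meets two obstacles. Its terms involve Gaussian determinants restricted to the negative definite cone, which in general have no closed form. Moreover, its convergence requires exponential moments of the count, whereas even the finiteness of all polynomial moments was a long-standing conjecture, settled by Gass and Stecconi (2023) and Ancona and Letendre (2023).

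In this paper we complete \eqref{Eq:heuristic} to an identity. Theorem \ref{Thm:series} shows that, for every $u\in\R$,
\begin{equation}\label{Eq:intro}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\chi(A_u(X,T))\}-\cE_2(u)+\cE_3(u)-\cdots .
\end{equation}
When $T$ has no boundary, the terms are
\[
\cE_k(u)=\frac1{k!}\int_{T^k}\E\Big\{\prod_{i=1}^k\det(-\nabla^2X(t_i))\mathbf 1_{\{X(t_i)\ge u\}}\,\Big|\,\nabla X(t_1)=\cdots=\nabla X(t_k)=0\Big\}p_{\mathbf t}(0)\,d\mathbf t,
\]
where $p_{\mathbf t}$ is the joint density of the $k$ gradients. As in the formula for the expected Euler characteristic, there is no absolute value and no restriction on the index. The algebraic reason is simple. Give each critical point the sign $\ep(t)=\pm1$ with which it enters the Euler characteristic. The global maximum has sign $+1$, so the product of $1-\ep(t)$ over the critical points above $u$ is the indicator of $\{\sup_TX<u\}$. Expanding this product gives \eqref{Eq:intro} formally.

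The error after $n$ terms is $O(e^{-n^\gamma})$ with $\gamma>1$, uniformly in $u$. For unit-variance fields the relative error is $O(e^{-n^\gamma-\alpha u^2})$, which for $n=1$ recovers \eqref{Eq:heuristic}; see Theorem \ref{Thm:high}. We verify the hypotheses for the two models studied by Cheng (2016): stationary fields on rectangles and isotropic fields on spheres, each with a mean function (Theorems \ref{Thm:stationary} and \ref{Thm:sphere}). In particular, the covariance $e^{-|t|^2/2}$ is covered on every rectangle and with every analytic mean. For this covariance and many others, we deduce in Theorem \ref{Thm:entire} that the excursion probability is an entire function of the level. Earlier work gave differentiability of every order for $N=1$ and of low order for $N\ge2$ [Aza\"is and Wschebor (2001, 2005)].

Convergence rests on a tail bound for the number of critical points. In the spirit of Yomdin (1983), a very smooth function can have many critical points only if most of them are nearly degenerate. We use a determinant inequality (Lemma \ref{Lem:Hadamard}) to show that, however these points are arranged, a large subset of them imposes essentially independent constraints on the field. Our hypotheses ask for more smoothness than \eqref{Eq:heuristic} does, and they exclude finitely differentiable fields such as the Mat\'ern class. Proposition \ref{Prop:sharp} shows that some restriction of this kind is unavoidable.

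\section{The Series for the Excursion Probability}

\subsection{Conditions and Notation}

Unless stated otherwise, $T\subset\R^N$ is a compact rectangle with nonempty interior, and $X$ is a Gaussian field with mean $m$, defined on a bounded open rectangle $U\supset T$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $T$, the law of $X$ and the exponents fixed in the statement at hand. We write $\Psi$ for the standard normal tail function.

A \emph{jet functional} on a finite set $S\subset T$ is a linear form
\[
\ell(f)=\sum_{t\in S}\sum_{|\alpha|\le2}c_{t,\alpha}\,\partial^\alpha f(t),\qquad c_{t,\alpha}\in\R .
\]
We put $|\ell|=\sum|c_{t,\alpha}|$ and $\hat\ell(\la)=\ell(e^{i\ip{\la}{\cdot}})$. Our conditions involve two exponents, $s\ge1$ and $0<r\le s$.

\begin{itemize}
\item[({\bf H}1).] For some $A>0$, almost surely $X\in C^\infty(U)$ and
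\[
\|X\|_s:=\sup_{\alpha}\,\sup_{t\in U}\frac{|\partial^\alpha X(t)|}{A^{|\alpha|}(|\alpha|!)^s}<\infty .
\]
\item[({\bf H}2).] There is $R_0$ such that, for all $R\ge R_0$ and all jet functionals with $|\ell|\le1$,
\[
\sup_{|\la|\le R}|\hat\ell(\la)|\le \exp(R^{1/r})\sqrt{\Var\,\ell(X)}+e^{-R}.
\]
\item[({\bf H}3).] $N(s-r)<1$; equivalently, $\gamma_*:=\dfrac rs+\dfrac1{Ns}>1$.
\end{itemize}

Condition ({\bf H}1) says that the paths have Gevrey order $s$, the case $s=1$ being analyticity. Condition ({\bf H}2) says that a functional of very small variance nearly annihilates all low frequencies. We shall see that it holds for every $r<1$ when $X-m$ is stationary with non-singular spectral measure.

If $\Var\,\ell(X)=0$, then ({\bf H}2) gives $\hat\ell\equiv0$ and so $\ell=0$. Hence the derivatives of order at most two at any finite set of distinct points form a non-degenerate Gaussian vector.

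The rectangle $T$ is the disjoint union of its relatively open faces $J$, including its interior and its vertices. Let $dt$ denote the measure on $T$ which is $d$-dimensional Lebesgue measure on each face of dimension $d$, and counting measure on the vertices. We write $\nabla X_{|J}$ and $\nabla^2X_{|J}$ for the gradient and Hessian along $J$; an empty determinant equals $1$. A point $t\in J$ is an \emph{outward critical point} if
\begin{equation}\label{Eq:outward}
\ip{\nabla X(t)}{y-t}\le0\qquad\text{for all }y\in T .
\end{equation}
This means that $\nabla X_{|J}(t)=0$ and that the outward normal derivative is nonnegative for every facet whose closure contains $t$. Let $O(t)$ be the event that these sign conditions hold. We denote by $\cC$ the set of outward critical points, by $M$ its cardinality, and by $M_u$ the number of its points with $X(t)\ge u$.

By Bulinskaya's lemma [Lemma 1 in Aza\"is and Wschebor (2008)], a $C^1$ Gaussian map with non-degenerate values almost surely has no zero if its target has larger dimension than its domain. Therefore, almost surely, the critical points along the closure of each face are non-degenerate, no normal derivative vanishes at them, and the heights of distinct points of $\cC$ differ from each other and from any prescribed $u$. For $t\in\cC\cap J$ let
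\[
\ep(t)={\rm sign}\det(-\nabla^2X_{|J}(t)).
\]
Morse's theorem [Corollary 9.3.5 in Adler and Taylor (2007)] gives
\begin{equation}\label{Eq:Morse}
\chi(A_u(X,T))=\sum_{t\in\cC,\ X(t)\ge u}\ep(t)\qquad\text{a.s.}
\end{equation}

For distinct points $t_i\in J_i$ and $\mathbf x\in\R^k$, define the \emph{signed $k$-point density}
\begin{equation}\label{Eq:rho}
\begin{split}
\rho_k(\mathbf t;\mathbf x)=\E\Big\{\prod_{i=1}^k\det(-\nabla^2X_{|J_i}(t_i))\mathbf 1_{O(t_i)}\,\Big|\,X(t_i)=x_i,\ \nabla X_{|J_i}(t_i)=0,\ i\le k\Big\}\,p_{\mathbf t}(\mathbf x,0),
\end{split}
\end{equation}
where $p_{\mathbf t}$ is the density of the conditioning vector, and let
\begin{equation}\label{Eq:Ek}
\cE_k(u)=\frac1{k!}\int_{T^k}d\mathbf t\int_{[u,\infty)^k}\rho_k(\mathbf t;\mathbf x)\,d\mathbf x .
\end{equation}
Tuples with a repeated point are always omitted.

We apply the weighted Kac--Rice formula [Theorems 1 and 2 in Aza\"is and Wschebor (2008)] to the map $\mathbf t\mapsto(\nabla X_{|J_i}(t_i))_{i\le k}$ on the distinct tuples of $J_1\times\cdots\times J_k$. It requires a $C^1$ Gaussian map with non-degenerate values and, almost surely, no degenerate zero, all of which we have checked. By a monotone class argument it holds for nonnegative Borel weights. Separating positive and negative parts, we find that if $\E M^k<\infty$, then for bounded Borel $g$,
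\begin{equation}\label{Eq:KacRice}
\E\sum_{\substack{t_1,\ldots,t_k\in\cC\\ \rm distinct}}\ep(t_1)\cdots\ep(t_k)\,g\big(\mathbf t;X(t_1),\ldots,X(t_k)\big)=\int_{T^k}\int_{\R^k}g\,\rho_k\,d\mathbf x\,d\mathbf t .
\end{equation}
If the determinants in \eqref{Eq:rho} are replaced by their absolute values, then \eqref{Eq:Ek} becomes $\E\binom{M_u}{k}$. In particular,
\begin{equation}\label{Eq:binom}
\cE_1(u)=\E\{\chi(A_u(X,T))\},\qquad|\cE_k(u)|\le\E\binom{M_u}{k}.
\end{equation}

\begin{remark}
The density $\rho_k$ is explicit. Given the heights and full gradients at $t_1,\ldots,t_k$, the Hessian entries form a Gaussian vector $h$. Its mean $\mu$ is affine in the conditioning values, and its covariance $(\Sigma_{ab})$ does not depend on them. For the polynomial $P(h)=\prod_i\det(-\nabla^2X_{|J_i}(t_i))$, the Wick formula gives the finite sum
\[
\E P(h)=\Big[\exp\Big(\tfrac12\sum_{a,b}\Sigma_{ab}\partial_a\partial_b\Big)P\Big](\mu).
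\]
Thus, at interior points, $\rho_k$ is a Gaussian density times a polynomial in $\mathbf x$ of degree at most $Nk$. Its coefficients are rational in the derivatives of the mean and the covariance. At boundary points one also integrates the normal derivatives over an orthant.
\end{remark}

\subsection{Preliminary Estimates on Critical Points}

We start with an inequality for Gaussian kernel matrices. Its counterpart for ranks is the classical growth bound for Hilbert functions that follows from Macaulay (1927).

\begin{lemma}\label{Lem:Hadamard}
Let $y_1,\ldots,y_p\in\R^d$, and for $a,v>0$ let $G(a,v)=(a\,e^{-v|y_i-y_j|^2/2})_{i,j\le p}$. Then, for every integer $K\ge1$,
\[
\log\det\big(I+G(a^K,Kv)\big)\le K^{d+1}\log\det\big(I+G(a,v)\big).
\]
\end{lemma}

\begin{proof}
Fix $q\ge1$. Let $V={\rm Sym}^q(\mathbb C^{d+1})$, and let $\Pi$ be the orthogonal projection of $V^{\otimes K}$ onto its subspace $V'={\rm Sym}^{Kq}(\mathbb C^{d+1})$. Put
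\[
w_i=\sqrt a\,e^{-v|y_i|^2/2}\big(1,\sqrt{v/q}\;y_i\big)^{\otimes q}\in V,
\]
\[
D=I+\sum_iw_iw_i^*,\qquad D'=I+\sum_i(w_iw_i^*)^{\otimes K},
\]
where $D$ acts on $V$ and $D'$ on $V^{\otimes K}$. All terms in the expansion of $D^{\otimes K}$ are positive semidefinite, so $D'\le D^{\otimes K}$. Since $w_i^{\otimes K}\in V'$ and the logarithm is operator monotone,
\[
\log\det D'=\tr(\Pi\log D')\le\tr(\Pi\log D^{\otimes K})=K\,\tr\big(\Pi\,(\log D\otimes I\otimes\cdots\otimes I)\big).
\]
The partial trace of $\Pi$ over the last $K-1$ factors commutes with the irreducible action of the unitary group of $\mathbb C^{d+1}$ on $V$. By Schur's lemma it is the scalar
\[
\frac{\dim V'}{\dim V}=\prod_{j=1}^d\frac{Kq+j}{q+j}\le K^d .
\]
Hence $\log\det D'\le K^{d+1}\log\det D$. Finally, $\det D=\det(\delta_{ij}+\ip{w_i}{w_j})$ and $\det D'=\det(\delta_{ij}+\ip{w_i}{w_j}^K)$, and $\ip{w_i}{w_j}\to G(a,v)_{ij}$ as $q\to\infty$.
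\end{proof}

In the next three lemmas we assume ({\bf H}1)--({\bf H}3) with $s>1$. We fix a face of dimension $d\ge1$ and regard its closure $Q$ as a rectangle in $\R^d$. All derivatives and critical points are taken along $Q$, and $U$ stands for the corresponding slice of $U$. The restricted field satisfies ({\bf H}1) and ({\bf H}2) with the same exponents. We put $a=2ds$ and fix $\kappa$ with
\begin{equation}\label{Eq:kappa}
s-r<\kappa<1/d .
\end{equation}

The first lemma is deterministic. It says that critical points which are not too degenerate can be separated by low frequencies.

\begin{lemma}\label{Lem:separate}
There are constants $C_1,C_2\ge1$ such that the following holds for all large $L$, with $\La=C_1L^s$. Let $\|f\|_s\le L^a$, and let $W\subset Q$ consist of $p$ critical points of $f$, $1\le p\le L^a$, at each of which $|\det\nabla^2f|\ge e^{-2L}$. Then $p\le C_2L^{ds}$ and
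\begin{equation}\label{Eq:Gram}
\Big(e^{-\La^2|y-y'|^2/(2L)}\Big)_{y,y'\in W}\ge e^{-6L}I .
\end{equation}
\end{lemma}

\begin{proof}
Since $s>1$, there is a function $\zeta$ of Gevrey order $s$, compactly supported in $U$ and equal to $1$ near $Q$ [cf.\ Section 1.4 in H\"ormander (1990)]. Following the classical construction of the B\'ezoutian, for $t\in W$ we define
\[
H_t(y)=\int_0^1\nabla^2f(t+\theta(y-t))\,d\theta,\qquad B_t(y)=\zeta(y)\det H_t(y).
\]
Since $\nabla f(y)=H_t(y)(y-t)$, the function $B_t$ vanishes on $W\setminus\{t\}$, while $|B_t(t)|\ge e^{-2L}$. Leibniz's rule gives $|\partial^\alpha B_t|\le L^{ad}C^{|\alpha|+1}(|\alpha|!)^s$. Integrating by parts and optimizing over the order, we obtain
\[
B_t(y)=\int\beta_t(\la)e^{i\ip\la y}d\la,\qquad|\beta_t(\la)|\le CL^{ad}\exp(-c|\la|^{1/s}).
\]

Let $z\in\R^W$ be a unit vector and $g(\la)=\sum_yz_ye^{i\ip\la y}$, so that $|g|\le\sqrt p$. Choose $t$ with $|z_t|\ge p^{-1/2}$. If $C_1$ is large enough, then
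\[
p^{-1/2}e^{-2L}\le\Big|\sum_yz_yB_t(y)\Big|=\Big|\int\beta_tg\Big|\le CL^{ad}\Big(\int_{|\la|\le\La}|g|^2\Big)^{1/2}+e^{-3L}.
\]
Consequently, for large $L$,
\begin{equation}\label{Eq:lowfreq}
\int_{|\la|\le\La}|g(\la)|^2d\la\ge e^{-5L}.
\end{equation}
The quadratic form of the matrix in \eqref{Eq:Gram} at $z$ is the integral of $|g|^2$ against the $N(0,(\La^2/L)I)$ density. This density is at least $e^{-L}$ on $\{|\la|\le\La\}$, which proves \eqref{Eq:Gram}.

Let $\tau=1+\max_{y\in Q}|y|$ and $D=\lceil e^2\tau\La\rceil$. If $p>D^d$, we can choose $z$ orthogonal to the restrictions to $W$ of all polynomials of degree less than $D$. Taylor's formula then gives $|g(\la)|\le\sqrt p\,(\tau\La)^D/D!\le\sqrt p\,e^{-D}$ for $|\la|\le\La$. This contradicts \eqref{Eq:lowfreq}, because $D\ge L^s$. Hence $p\le D^d\le C_2L^{ds}$.
\end{proof}

Call a finite set $S\subset Q$ \emph{$L$-regular} if every jet functional on $S$ satisfies
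\[
\Var\,\ell(X)\ge e^{-L/(4d^2)}|\ell|^2 .
\]
This is a deterministic property of $S$. The small constant in the exponent is essential, and \eqref{Eq:Gram} alone does not provide it. We gain it by passing to a subset.

\begin{lemma}\label{Lem:subset}
For all large $L$, every set $W\subset Q$ of $p$ points, $1\le p\le L^a$, which satisfies \eqref{Eq:Gram} contains an $L$-regular subset with at least $c\,pL^{-\kappa d}$ points.
\end{lemma}

\begin{proof}
Put
\[
K=\lceil L^\kappa\rceil,\qquad b=L/K,\qquad\omega=\La/L\ge1,\qquad v=\La^2/(LK)=b\,\omega^2 .
\]
Since $0<\kappa<1$, we have $\log L=o(b)$ and $b=o(L)$. Let $G=G(e^{7b},v)$ be the matrix of Lemma \ref{Lem:Hadamard} for the points of $W$. By \eqref{Eq:Gram}, $G(e^{7L},Kv)\ge e^LI$, so that lemma yields
\begin{equation}\label{Eq:logdet}
\log\det(I+G)\ge pLK^{-d-1}=pbK^{-d}.
\end{equation}

We first select the subset. Let $Y$ be an auxiliary centered Gaussian field with covariance $e^{-v|y-y'|^2/2}$. Choose $S\subset W$ to maximize $e^{8b|S|}\det\Cov(Y_{|S})$. Comparing $S$ with the sets obtained by removing or adding one point, we get
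\begin{equation}\label{Eq:maxvol}
\Var(Y(t)\,|\,Y_{|S\setminus\{t\}})\ge e^{-8b}\quad(t\in S),\qquad\Var(Y(t)\,|\,Y_{|S})\le e^{-8b}\quad(t\in W).
\end{equation}
Regression on $Y_{|S}$ writes $G=G_1+G_2$, with positive semidefinite summands such that ${\rm rank}\,G_1\le|S|$ and $\tr\,G_2\le pe^{-b}$. Therefore
\[
\log\det(I+G)\le\log\det(I+G_1)+\tr\,G_2\le|S|\log(1+pe^{7b})+pe^{-b}\le8b|S|+pe^{-b}.
\]
Together with \eqref{Eq:logdet}, this gives $|S|\ge p/(16K^d)\ge c\,pL^{-\kappa d}$.

It remains to show that $S$ is $L$-regular. Let $\ell$ be a jet functional on $S$ with $|\ell|=1$. Some coefficient satisfies $|c_{t,\alpha}|\ge c/p\ge e^{-b}$, and we construct a test function which isolates it. For $F(y)=\int e^{i\ip\la y}\mu(d\la)$, with $\mu$ a complex measure, put
\[
\|F\|_*=\int e^{|\la|/\omega}\,|\mu|(d\la).
\]
This norm is submultiplicative.

Let $\pi=N(0,vI)$ be the spectral measure of $Y$. In $L^2(\pi)$, let $\psi$ be the component of $e^{i\ip\cdot t}$ orthogonal to the functions $e^{i\ip\cdot y}$, $y\in S\setminus\{t\}$. By \eqref{Eq:maxvol}, $\|\psi\|_{L^2(\pi)}\ge e^{-4b}$. The function
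\[
q(y)=\|\psi\|_{L^2(\pi)}^{-2}\int e^{i\ip\la y}\,\overline{\psi(\la)}\,\pi(d\la)
\]
equals $1$ at $t$ and vanishes on $S\setminus\{t\}$. Since $2|\la|/\omega\le4b+|\la|^2/(4v)$, the Cauchy--Schwarz inequality gives $\|q\|_*\le Ce^{6b}$. In particular, the derivatives of $q$ of order at most two are bounded by $C\omega^2e^{6b}\le e^{7b}$.

It follows that the derivatives of order at most two of $q(y)^{-3}(y-t)^\alpha/\alpha!$ at $y=t$ are bounded by $Ce^{14b}$. They are matched by a polynomial $P$ of degree at most two in the variables $e^{i(y_j-t_j)}-1$, $j\le d$, with $\|P\|_*\le Ce^{14b}$. Then $F=q^3P$ satisfies
\[
\ell(F)=c_{t,\alpha},\qquad\|F\|_*\le e^{33b}.
\]

Let $R=70\,b\omega$. For $|\la|>R$ we have $|\hat\ell(\la)|\le1+|\la|^2\le C\omega^2e^{-35b}e^{|\la|/\omega}$. Hence
\[
e^{-b}\le|\ell(F)|\le e^{33b}\sup_{|\la|\le R}|\hat\ell(\la)|+C\omega^2e^{-2b},
\]
so the supremum is at least $e^{-35b}$. Since $R\ge70b$, condition ({\bf H}2) gives
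\[
\sqrt{\Var\,\ell(X)}\ge\exp(-36b-R^{1/r}).
\]
Finally, $R\le CL^{s-\kappa}$ and $s-\kappa<r$ by \eqref{Eq:kappa}. Thus $36b+R^{1/r}=o(L)$, as required.
\end{proof}

\begin{lemma}\label{Lem:union}
Let $\Omega(L,k)$ be the event that $\|X\|_s\le L^a$ and that there is an $L$-regular set of $k$ critical points of $X$ in $Q$, at each of which $|\det\nabla^2X|\le e^{-L}$. For all large $L$ and every $k\ge1$,
\[
\P\{\Omega(L,k)\}\le e^{-kL/(2d)} .
\]
\end{lemma}

\begin{proof}
Let $\eta=e^{-L/d}$. At each of the $k$ critical points there is a unit vector $w$ with $|\nabla^2X\,w|\le\eta$. Partition $Q\times\mathbb S^{d-1}$ into at most $C\eta^{1-2d}$ cells of diameter at most $\eta$. Consider those products of $k$ cells which contain a tuple $(t_i,w_i)_{i\le k}$ whose points $t_i$ are distinct and form an $L$-regular set, and fix one such tuple in each product. On $\Omega(L,k)$, one of these fixed tuples satisfies
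\begin{equation}\label{Eq:small}
|\nabla X(t_i)|+|\nabla^2X(t_i)w_i|\le CL^a\eta,\qquad i=1,\ldots,k .
\end{equation}

The linear form $f\mapsto\sum_i\big(\ip{z_i}{\nabla f(t_i)}+\ip{z_i'}{\nabla^2f(t_i)w_i}\big)$ is a jet functional with $|\ell|^2\ge c\sum_i(|z_i|^2+|z_i'|^2)$. Indeed, the symmetric part of $z_i'w_i^T$ has Hilbert--Schmidt norm at least $|z_i'|/\sqrt2$. So the $2dk$-dimensional Gaussian vector in \eqref{Eq:small} has covariance at least $ce^{-L/(4d^2)}I$, and its density is at most $C^ke^{kL/(4d)}$. A union bound gives
\[
\P\{\Omega(L,k)\}\le\Big(C\eta^{1-2d}(L^a\eta)^{2d}e^{L/(4d)}\Big)^k=\Big(CL^{2ad}e^{-3L/(4d)}\Big)^k\le e^{-kL/(2d)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:tail}
Let $X$ satisfy $({\bf H}1)$--$({\bf H}3)$ and let $1<\gamma<\gamma_*$. Then $\P\{M\ge n\}\le Ce^{-n^\gamma}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Increasing $s$ slightly, we may assume $s>1$. There are finitely many faces and $\gamma<\gamma_*$ is arbitrary, so it suffices to prove the bound, for large $n$, for the number of critical points along one closed face $Q$ of dimension $d\ge1$. By Fernique's theorem, $\P\{\|X\|_s>n\}\le Ce^{-cn^2}$, which is negligible because $\gamma<2$.

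Let $L_0=(n/(2C_2))^{1/(ds)}$ and $L_j=2^jL_0$, so that $n\le L_j^a$ for large $n$. Suppose that $\|X\|_s\le n$ and that $Q$ contains at least $n$ critical points, and select $n$ of them. By Lemma \ref{Lem:separate}, at most $n/2$ of these have $|\det\nabla^2X|>e^{-L_0}$. Since $\sum_{j\ge0}1/(4(j+1)^2)<1/2$, there is $j\ge0$ such that at least $n/(4(j+1)^2)$ of them satisfy
\[
e^{-2L_j}<|\det\nabla^2X|\le e^{-L_j}.
\]
By Lemmas \ref{Lem:separate} and \ref{Lem:subset}, $\Omega(L_j,k)$ then occurs for some integer $k\ge c\,nL_j^{-\kappa d}(j+1)^{-2}$. By Lemma \ref{Lem:union}, the probability of this is at most
\[
2\sum_{j\ge0}\exp\big(-c\,nL_j^{1-\kappa d}(j+1)^{-2}\big)\le C\exp\big(-c\,n^{1+(1-\kappa d)/(ds)}\big).
\]
As $\kappa\downarrow s-r$, the exponent of $n$ tends to $r/s+1/(ds)\ge\gamma_*$. Choosing $\kappa$ close enough to $s-r$ completes the proof.
\end{proof}

\subsection{The Exact Series on Rectangles}

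Denote the error after $n$ terms by
\[
\Delta_n(u)=\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}-\sum_{k=1}^n(-1)^{k-1}\cE_k(u).
\]
We are ready to prove the main theorem.

\begin{theorem}\label{Thm:series}
Let $X$ be a Gaussian random field satisfying $({\bf H}1)$--$({\bf H}3)$, and let $1<\gamma<\gamma_*$. Then all the integrals \eqref{Eq:Ek} converge absolutely, $\cE_1(u)=\E\{\chi(A_u(X,T))\}$, and
\begin{equation}\label{Eq:series}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\sum_{k=1}^\infty(-1)^{k-1}\cE_k(u)\qquad\text{for every }u\in\R .
\end{equation}
The series converges absolutely, and $\sup_u|\Delta_n(u)|\le Ce^{-n^\gamma}$.

Moreover, let $t^*$ be the almost surely unique point at which $X$ attains its maximum. Then $(t^*,X(t^*))$ has the density
\begin{equation}\label{Eq:joint}
\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{T^k}d\mathbf t\int_{(x,\infty)^k}\rho_{k+1}(t,\mathbf t;x,\mathbf x)\,d\mathbf x
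\end{equation}
with respect to $dt\,dx$, and the error after $n$ terms has $L^1$ norm at most $Ce^{-n^\gamma}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{Prop:tail} with an exponent between $\gamma$ and $\gamma_*$. For every $\theta\in(0,1]$ it gives
\begin{equation}\label{Eq:remainder}
\begin{split}
\sum_{k>n}\E\binom{M_u}k\le\sum_{j>n}2^j\,\P\{M_u=j\}&\le\P\{M_u>n\}^{1-\theta}\sum_{j>n}2^j\,\P\{M\ge j\}^\theta\\
&\le C_\theta\,e^{-n^\gamma}\,\P\{M_u>n\}^{1-\theta}.
\end{split}
\end{equation}
The same bound holds with $M$ in place of $M_u$. In particular $\E2^M<\infty$, so \eqref{Eq:KacRice} is valid for every $k$.

The point $t^*$ satisfies \eqref{Eq:outward}. The Hessian along its face is negative semidefinite and non-degenerate, so $\ep(t^*)=1$. Hence, almost surely,
\[
\mathbf 1_{\{\sup_TX<u\}}=\prod_{t\in\cC,\ X(t)\ge u}(1-\ep(t)),
\]
because the product is empty if $\sup_TX<u$, and contains the factor $1-\ep(t^*)=0$ otherwise. The expansion of the product has at most $2^M$ terms, each of absolute value one. We may therefore take expectations term by term, and \eqref{Eq:KacRice} gives \eqref{Eq:series}. The error bound follows from \eqref{Eq:binom} and \eqref{Eq:remainder} with $\theta=1$.

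For the same reason, every bounded Borel function $g$ satisfies
\[
g(t^*,X(t^*))=\sum_{t\in\cC}g(t,X(t))\,\ep(t)\prod_{t'\in\cC,\ X(t')>X(t)}(1-\ep(t')).
\]
Expanding and applying \eqref{Eq:KacRice} gives \eqref{Eq:joint}. The term of index $k$ has $L^1$ norm at most $\E\binom M{k+1}$, so \eqref{Eq:remainder} yields the last assertion.
\end{proof}

\begin{remark}
Estimate \eqref{Eq:remainder} also bounds the binomial moments of the number of local maxima above $u$. So the inclusion--exclusion series for local maxima converges at the same rate. Its terms are less explicit than $\cE_k(u)$, but by Bonferroni's inequalities its partial sums are alternately upper and lower bounds.
\end{remark}

We next consider high levels. Let $\mathcal H$ be the reproducing kernel Hilbert space of $X-m$ on $T$. Its unit ball $\mathcal B$ is compact in $C^q(T)$ for every $q$.

\begin{lemma}\label{Lem:Borell}
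Assume $({\bf H}1)$--$({\bf H}3)$ and let $1<\gamma<\gamma_*$. Suppose that $\beta,\delta>0$ and integers $q\ge2$, $n_0\ge1$ are such that no function within $C^q$-distance $\delta$ of $\beta\mathcal B$ has more than $n_0$ outward critical points of height at least $1$. Then, for every $0<\beta'<\beta$,
\[
|\Delta_n(u)|\le C\exp\big(-n^\gamma-\beta'^2u^2/2\big),\qquad n\ge n_0,\ u\ge0 .
\]
\end{lemma}

\begin{proof}
Choose $y$ with $\P\{\|X-m\|_{C^q}\le y\}\ge1/2$. By the Gaussian isoperimetric inequality [Borell (1975)], the $C^q$-distance from $X-m$ to $\beta u\mathcal B$ exceeds $y$ with probability at most $\Psi(\beta u)$. Applying the hypothesis to $X/u$, we get $\P\{M_u>n_0\}\le\Psi(\beta u)$ as soon as $y+\|m\|_{C^q}<\delta u$. Now use \eqref{Eq:remainder} with $1-\theta=(\beta'/\beta)^2$. The remaining bounded range of $u$ is covered by Theorem \ref{Thm:series}.
\end{proof}

\begin{theorem}\label{Thm:high}
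Let $X$ satisfy $({\bf H}1)$--$({\bf H}3)$ and let $1<\gamma<\gamma_*$.
\begin{itemize}
\item[{\rm(i)}] If $X$ has unit variance, then there is $\alpha>0$ such that, for all $n\ge1$ and $u\ge0$,
\[
|\Delta_n(u)|\le Ce^{-n^\gamma-\alpha u^2}\,\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}.
\]
\item[{\rm(ii)}] If $N=1$, $s=1$ and $\mathcal H$ contains no nonzero constant, then for every $\alpha>0$ there is $n$ such that $\Delta_n(u)=O(e^{-\alpha u^2})$ as $u\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We claim that the hypothesis of Lemma \ref{Lem:Borell} holds with $n_0=1$, $q=2$ and some $\beta>1$, $\delta>0$. Otherwise, by compactness, there are functions $f_j\to h\in\mathcal B$ in $C^2(T)$ having distinct outward critical points $t_j\to t$ and $t_j'\to t'$ of height at least $1$. Then $h(t)\ge1$ and $h(t')\ge1$. The equality case of the Cauchy--Schwarz inequality in $\mathcal H$ gives
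\[
h=\Cov(X(t),X(\cdot))=\Cov(X(t'),X(\cdot)),
\]
so $t=t'$ by non-degeneracy. As the variance is constant, $\nabla^2h(t)=-\Cov(\nabla X(t))$, which is negative definite. For large $j$, the function $f_j$ is therefore strictly concave on the segment $[t_j,t_j']$. By \eqref{Eq:outward}, each endpoint is then strictly higher than the other, a contradiction. Assertion (i) now follows from the lemma with $\beta'>1$, since $\P\{\sup_TX\ge u\}\ge\Psi(u-m(t_0))$ for any fixed $t_0\in T$.

(ii) Fix $\beta>\sqrt{2\alpha}$. We claim that the hypothesis of the lemma holds with $n_0=q=j$ and $\delta=1/j$ for some $j$. Otherwise there are functions $f_j$ with more than $j$ outward critical points of height at least $1$ which, along a subsequence, converge in every $C^q(T)$ to some $h\in\beta\mathcal B$. By compactness of $T$, there is $t_0$ such that the number of these critical points in each neighborhood of $t_0$ is unbounded. Then $h(t_0)\ge1$, and Rolle's theorem gives $h^{(i)}(t_0)=0$ for all $i\ge1$. Since $s=1$, the elements of $\mathcal H$ are analytic, so $h$ is a nonzero constant. This contradiction proves the claim, and the lemma gives (ii).
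\end{proof}

\subsection{The Exact Series on Manifolds}

Let $T$ be a compact $N$-dimensional Riemannian manifold without boundary. We regard it as a single face with volume measure $dt$. Thus $\cC$ is the set of all critical points, and \eqref{Eq:rho} is computed in orthonormal frames, without the events $O(t_i)$.

\begin{theorem}\label{Thm:manifold}
Suppose that $T$ is covered by the interiors of finitely many coordinate rectangles, on each of which $X$ satisfies $({\bf H}1)$--$({\bf H}3)$ with the same $s$ and $r$. Suppose also that the derivatives of $X$ of order at most two at distinct points of $T$ are jointly non-degenerate. Then Theorem \ref{Thm:series} and Theorem \ref{Thm:high}{\rm(i)} hold on $T$.
\end{theorem}

\begin{proof}
Being a critical point does not depend on the chart. Applying Proposition \ref{Prop:tail} in each rectangle therefore gives the same tail bound for $M$. Formula \eqref{Eq:Morse} holds on $T$. Formula \eqref{Eq:KacRice} holds in products of charts, and hence on $T^k$, because the measure $\rho_k\,d\mathbf t$ does not depend on the coordinates. The proofs above now apply unchanged, with the concavity argument carried out in a chart around $t$.
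\end{proof}

\section{Stationary and Isotropic Fields}

\subsection{Stationary Fields with a Mean Function}

Let $T$ be a rectangle and $X=Z+m$, where $Z$ is a centered stationary Gaussian field on $\R^N$ with spectral measure $\nu$. Then $\Var\,\ell(X)=\int|\hat\ell|^2d\nu$. We assume that, for some $s\ge1$ and $a_0,A>0$,
\begin{equation}\label{Eq:spectral}
\int\exp(a_0|\la|^{1/s})\,\nu(d\la)<\infty\qquad\text{and}\qquad\|m\|_s<\infty .
\end{equation}
For $s=1$, this says that the covariance is analytic at the origin and that $m$ is analytic near $T$.

\begin{theorem}\label{Thm:stationary}
Assume \eqref{Eq:spectral} and one of the following conditions:
\begin{itemize}
\item[{\rm(a)}] $s<1+1/N$, and $\nu$ is not singular with respect to Lebesgue measure;
\item[{\rm(b)}] $\nu(d\la)\ge c\exp(-C|\la|^{1/s})\,d\la$ on $\R^N$.
\end{itemize}
Then $({\bf H}1)$--$({\bf H}3)$ hold. Theorems \ref{Thm:series} and \ref{Thm:high} apply with every $1<\gamma<(N+1)/(Ns)$ in case {\rm(a)}, and every $1<\gamma<1+1/(Ns)$ in case {\rm(b)}.
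\end{theorem}

\begin{proof}
By \eqref{Eq:spectral}, $(\int|\la|^{2j}d\nu)^{1/2}\le C^{j+1}(j!)^s$. The Sobolev inequality on $U$ then gives $\E\sup_U|\partial^\alpha Z|\le C^{|\alpha|+1}(|\alpha|!)^s$. Summing over $\alpha$, we get $\E\|Z\|_s<\infty$ for large $A$, which proves ({\bf H}1). It remains to prove ({\bf H}2) for every $r<1$ in case (a), and for every $r<s$ in case (b). Let $|\ell|\le1$ and $\sigma^2=\Var\,\ell(X)$.

(a) There is a bounded set $E$ of positive measure on which $\nu\ge c\,d\la$. By Chebyshev's inequality, $|\hat\ell|\le C\sigma$ on a subset $E'\subset E$ with $|E'|\ge|E|/2$. Replace each exponential in $\hat\ell$ by its Taylor polynomial of degree $D-1$. This gives a polynomial $g$ of degree at most $D+1$ with
\[
|\hat\ell(\la)-g(\la)|\le(1+|\la|^2)(C|\la|)^D/D! .
\]
Fix a ball $V\supset E$ centered at the origin. The inequality of Brudnyi and Ganzburg (1973) states that $\sup_V|P|\le(4N|V|/|E'|)^{\deg P}\sup_{E'}|P|$ for real polynomials $P$. Chebyshev's growth bound on lines through the origin gives $\sup_{|\la|\le R}|P|\le(CR)^{\deg P}\sup_V|P|$ for large $R$. Applying both to the real and imaginary parts of $g$, we obtain
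\[
\sup_{|\la|\le R}|\hat\ell(\la)|\le(CR)^{D+2}\big(\sigma+1/D!\big).
\]
Take $D=\lceil C'R\rceil$ with $C'$ large. The right side is then at most $\exp(CR\log R)\sigma+e^{-R}$, which proves ({\bf H}2) for every $r<1$.

(b) Let $1<\theta<s/r$. Take a compactly supported function $\zeta$ of Gevrey order $\theta$ which equals $1$ near $T$, and write $\zeta(t)=\int\beta(\xi)e^{i\ip\xi t}d\xi$. Then $|\beta(\xi)|\le C\exp(-c|\xi|^{1/\theta})$ and
\[
\hat\ell(\la)=\ell(\zeta e^{i\ip\la\cdot})=\int\beta(\xi)\,\hat\ell(\la+\xi)\,d\xi .
\]
For $|\la|\le R$, the region $|\xi|>C'R^\theta$ contributes at most $e^{-R}$ if $C'$ is large. By the Cauchy--Schwarz inequality and the lower bound on $\nu$, the rest contributes at most $C\exp(CR^{\theta/s})\sigma\le\exp(R^{1/r})\sigma$.
\end{proof}

\begin{remark}
Case (a) with $s=1$ includes the covariances $e^{-|t|^2/2}$ and $(1+|t|^2)^{-\beta}$, $\beta>0$, and all band-limited fields with a spectral density. There is no restriction on the size of $T$, and any $\gamma<1+1/N$ is allowed. If $N=s=1$ and $\nu(\{0\})=0$, then Theorem \ref{Thm:high}(ii) also applies. Indeed, each element of $\mathcal H$ is the Fourier transform of a measure $\phi\,d\nu$ with $\phi\in L^2(\nu)$. This transform is analytic on $\R$, so it can be a nonzero constant on $T$ only if $\nu$ has an atom at the origin.
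\end{remark}

\subsection{Analyticity in the Level}

If the constants belong to $\mathcal H$, the Cameron--Martin formula shows that the excursion probability is analytic in $u$. For the examples just listed they do not, and the laws of $X$ and $X+1$ on $T$ are mutually singular. The series allows us to shift the level at only $k$ points at a time.

\begin{theorem}\label{Thm:entire}
Assume \eqref{Eq:spectral} with $s<1+1/N$, and suppose that $\nu\ge c\,d\la$ on a neighborhood of the origin. Then $u\mapsto\P\{\sup_{t\in T}X(t)\ge u\}$ extends to an entire function. So does each $\cE_k$, and \eqref{Eq:series} converges locally uniformly on $\mathbb C$.
\end{theorem}

\begin{proof}
Fix distinct $t_1,\ldots,t_k$. Let $\varphi_{\mathbf t}$ be the density, and $\Sigma$ the covariance matrix, of the vector of all derivatives of $X$ of order at most two at these points. Let $\mathbf e$ be the corresponding vector for the constant function $1$. We first show that
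\begin{equation}\label{Eq:leverage}
\mathbf e^T\Sigma^{-1}\mathbf e=\sup_{\ell\ne0}\frac{|\hat\ell(0)|^2}{\int|\hat\ell|^2d\nu}\le Ck,
\end{equation}
where $\ell$ ranges over the jet functionals on $\{t_1,\ldots,t_k\}$ and $C$ does not depend on the points.

We use an argument for shift-invariant spaces [cf.\ Borwein and Erd\'elyi (2006)]. The span $\mathcal V$ of the functions $\la^\alpha e^{i\ip\la{t_j}}$, $|\alpha|\le2$, $j\le k$, is translation invariant and has dimension at most $Ck$. Let $B$ be a centered ball such that $\nu\ge c\,d\la$ on $2B$, and let $(\psi_j)$ be an orthonormal basis of $\mathcal V$ in $L^2(B)$. There is $\la_0\in B$ with $\sum_j|\psi_j(\la_0)|^2\le\dim\mathcal V/|B|$. Hence $|g(\la_0)|^2\le Ck\int_B|g|^2$ for all $g\in\mathcal V$. Taking $g=\hat\ell(\cdot-\la_0)$ proves \eqref{Eq:leverage}.

Subtracting $u$ from the heights in \eqref{Eq:Ek}, we can write
\[
\cE_k(u)=\frac1{k!}\int_{T^k}d\mathbf t\int w_{\mathbf t}(\xi)\,\varphi_{\mathbf t}(\xi+u\mathbf e)\,d\xi .
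\]
Here $\xi$ ranges over the subspace on which the gradients along the faces vanish. The weight $w_{\mathbf t}$ is the product of the signed determinants, the indicators of the outward conditions, and the indicators that the heights are nonnegative. It does not depend on $u$. The integrand is entire in $u$, and for real $u$ and $y$,
\[
|\varphi_{\mathbf t}(\xi+(u+iy)\mathbf e)|=\varphi_{\mathbf t}(\xi+u\mathbf e)\exp\big(y^2\,\mathbf e^T\Sigma^{-1}\mathbf e/2\big).
\]
By \eqref{Eq:leverage} and \eqref{Eq:remainder}, the integral at $u+iy$ converges absolutely, and with absolute values inside it is at most
\[
e^{Cky^2}\,\E\binom{M_u}k\le C\exp\big(Cky^2-(k-1)^\gamma\big).
\]
Fubini's theorem and Cauchy's integral formula show that $\cE_k$ is entire. Since $\gamma>1$, these bounds are summable in $k$, uniformly on every horizontal strip.
\end{proof}

\subsection{Optimality of the Smoothness Condition}

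The threshold $1+1/N$ in Theorem \ref{Thm:stationary}(a) cannot be raised. Consequently, the constant $1$ in ({\bf H}3) cannot be increased either.

\begin{proposition}\label{Prop:sharp}
For every $s>1+1/N$, there is a centered stationary Gaussian field satisfying \eqref{Eq:spectral}, with $\nu\ge c\,d\la$ on the unit ball, for which all the integrals \eqref{Eq:Ek} converge absolutely but
\[
\limsup_{k\to\infty}\ \sup_{u\in\R}|\cE_k(u)|=\infty .
\]
In particular, the series in \eqref{Eq:series} does not converge uniformly in $u$.
\end{proposition}

\begin{proof}
Let $Z_0$ be the centered stationary field whose spectral measure is the uniform distribution on the unit ball. Put $\omega_j=2^j$, $a_j=\exp(-\omega_j^{1/s})$ and
\[
X=Z_0+\sum_{j\ge1}a_jY_j,\qquad Y_j(t)=\sum_{l=1}^N\big(\xi_{jl}\cos\omega_jt_l+\xi'_{jl}\sin\omega_jt_l\big),
\]
where the coefficients are independent standard normal variables, independent of $Z_0$. Then \eqref{Eq:spectral} holds, and the proof of Theorem \ref{Thm:stationary} gives ({\bf H}1), and ({\bf H}2) for every $r<1$. Gass and Stecconi (2023) proved that a smooth Gaussian field whose Taylor polynomials of all orders are non-degenerate at each point has a number of critical points in any compact set with finite moments of all orders. Applied to each face, this shows that the integrals \eqref{Eq:Ek} converge absolutely.

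Let $M^\pm$ be the numbers of points of $\cC$ with $\ep=\pm1$. Since $M^+-M^-=\chi(T)=1$, we have $\prod_{t\in\cC}(1+z\ep(t))=(1+z)(1-z^2)^{M^-}$. By dominated convergence,
\begin{equation}\label{Eq:limit}
\lim_{u\to-\infty}\cE_{2k}(u)=(-1)^k\,\E\binom{M^-}k .
\end{equation}

Fix a large $j$ and put $L=\omega_j^{1/s}$. Consider the following independent events:
\begin{itemize}
\item[(1)] $|\partial^\alpha Z_0(0)|\le a_j$ for $|\alpha|\le L$, and $|\partial^\alpha Z_0(0)|\le|\alpha|$ for $|\alpha|>L$;
\item[(2)] all coefficients of $Y_1,\ldots,Y_{j-1}$ have absolute value at most $a_j$;
\item[(3)] all coefficients of $Y_j$ lie in $[1,2]$;
\item[(4)] $\|\sum_{i>j}a_iY_i\|_{C^2(T)}\le a_j$.
\end{itemize}
The derivatives in (1) have variance at most $1$. By the inequality of \v Sid\'ak (1967), the probability of (1) is at least the product of the individual probabilities, and hence at least $\exp(-CL^{N+1})$. Event (2) has probability at least $\exp(-CjL)$, and (3) has a fixed positive probability. The probability of (4) tends to $1$, because $\sum_{i>j}a_i\omega_i^2=o(a_j)$.

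On the intersection of these events, the Taylor series of the entire function $Z_0$ shows that $\|X-a_jY_j\|_{C^2(T)}\le Ca_j$. In the variable $y=\omega_jt$, the function $X/a_j$ is therefore $\sum_lR_l\cos(y_l-\phi_l)$, with $1\le R_l\le3$, plus a function whose gradient and Hessian are $O(1/\omega_j)$. By the implicit function theorem, $X$ has at least $c\,\omega_j^N$ interior critical points. As $M=2M^-+1$, there are integers $k_j\ge c\,\omega_j^N$ such that
\[
\P\{M^-\ge2k_j\}\ge\exp\big(-C\omega_j^{(N+1)/s}\big)=e^{-o(k_j)},
\]
where we used $(N+1)/s<N$. Thus $\E\binom{M^-}{k_j}\ge2^{k_j}e^{-o(k_j)}\to\infty$, and \eqref{Eq:limit} completes the proof.
\end{proof}

\subsection{Isotropic Fields on Spheres with a Mean Function}

Let $X=Z+m$ on $\mathbb S^N$, where $Z$ is centered and isotropic. Then
\[
Z=\sum_{n\ge0}\sqrt{c_n}\,Z_n,\qquad Z_n=\sum_j\xi_{nj}Y_{nj},
\]
where $(Y_{nj})_j$ is an orthonormal basis of the spherical harmonics of degree $n$, and the $\xi_{nj}$ are independent standard normal variables.

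\begin{theorem}\label{Thm:sphere}
Let $s\ge1$ and $0<r_0\le s$ satisfy $N(s-r_0)<1$. Suppose that $m$ has Gevrey order $s$ and that
\[
c\exp(-Cn^{1/r_0})\le c_n\le C\exp(-cn^{1/s}),\qquad n\ge0 .
\]
Then the conclusions of Theorem \ref{Thm:manifold} hold on $\mathbb S^N$ for every $1<\gamma<r_0/s+1/(Ns)$.
\end{theorem}

\begin{proof}
All $c_n$ are positive, and polynomials can interpolate any derivatives at finitely many points. This gives the joint non-degeneracy. We cover the sphere by rotations of the chart $y\mapsto(y,\sqrt{1-|y|^2})$, with $y$ in a small rectangle.

Let $P$ be a polynomial of degree $n$, and let $\|P\|_\infty$ be its supremum on $\mathbb S^N$. Every point $z$ of the complex quadric $\sum z_l^2=1$ lies on the complexification of a great circle, on which $P$ is a trigonometric polynomial. Hence $|P(z)|\le e^{n|{\rm Im}\,z|}\|P\|_\infty$. Cauchy's estimate on polydiscs of radius $c|\alpha|/(n+|\alpha|)$ gives, in the chart,
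\[
|\partial^\alpha P|\le\big(C(n+|\alpha|)\big)^{|\alpha|}\|P\|_\infty .
\]
Since $\E\|Z_n\|_\infty$ grows at most polynomially, summing over $n$ yields $\E\sup|\partial^\alpha Z|\le C^{|\alpha|+1}(|\alpha|!)^s$. Condition ({\bf H}1) follows as before.

Let $|\ell|\le1$ and $|\la|\le R$. Let $P$ be the Taylor polynomial of $y\mapsto e^{i\ip\la y}$ of degree $D=\lceil C'R\rceil$. If $C'$ is large, the error and its derivatives of order at most two are bounded by $e^{-R}$ on $\{|y|\le1\}$. As a function on the sphere, $P=\sum_{n\le D}\sum_jp_{nj}Y_{nj}$ and $\|P\|_\infty\le2$. The Cauchy--Schwarz inequality gives
\[
|\ell(P)|^2\le\Big(\sum_{n\le D}\sum_j\frac{|p_{nj}|^2}{c_n}\Big)\Var\,\ell(X)\le C\exp(CR^{1/r_0})\,\Var\,\ell(X).
\]
As $|\hat\ell(\la)|\le|\ell(P)|+e^{-R}$, condition ({\bf H}2) holds for every $r<r_0$. Taking $r$ close to $r_0$, we can apply Theorem \ref{Thm:manifold}.
\end{proof}

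\end{document}
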